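\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\trop}{\operatorname{trop}}
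\newcommand{\tf}{[\tfrac1p]}
\newcommand{\wt}{\widetilde}
\newcommand{\wtt}[1]{\widetilde{\widetilde{#1}}{}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\begin{document}
\title{Pro-\'etale uniformisation of proper perfectoid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be an algebraically closed non-archimedean field of residue characteristic $p$. Heuer described the homomorphisms between the universal covers $\varprojlim_{[p]}A$ of abeloid varieties over $K$ in terms of their reductions. We extend this to a classification of all connected proper abelian $v$-sheaves over $K$ on which $p$ is invertible, with no hypothesis of representability or finite dimension.

We deduce that every connected perfectoid group which is proper and universally open over $K$ is the quotient of the adelic universal cover of an abeloid variety by a profinite subgroup.
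\end{abstract}

\section{Introduction}
Two facts make the uniformisation of compact complex Lie groups a complete theory. The homomorphisms between the universal covers are known, being linear maps $\C^g\to\C^{g'}$. The objects are known as well: every connected compact complex Lie group is a quotient $\C^g/\Lambda$.

Let now $K$ be a complete algebraically closed non-archimedean field whose residue field $k$ has characteristic $p>0$. An abeloid variety $A$ over $K$ has a Raynaud uniformisation $A=E/M$ \cite{BL,Lut}. Here $M$ is a lattice in a Raynaud extension $E$, that is, in an extension of an abeloid $B$ of good reduction by a torus $T$. The special fibre $\ol E$ is a semi-abelian variety over $k$. Moreover, $A$ has the universal covers
\[\wt A=\textstyle\varprojlim_{[p]}A,\qquad \wtt A=\varprojlim_{[n],\,n\geq1}A,\]
which are perfectoid \cite{BGH}. For these, Heuer proved the analogue of the first fact \cite[Theorems~1.2 and~1.4]{H1}: a homomorphism $\wt A\to\wt A'$ amounts to a pair in
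\[\Hom(\ol E,\ol E')\tf\times\Hom(M,M')\tf\]
which respects the two lattices up to topological $p$-torsion.

Later work has determined which intermediate covers of an abelian variety are perfectoid \cite{BCH}. It has also treated analytic $p$-divisible groups \cite{Ger}, rigid $1$-motives \cite{NSZ} and valued fields of higher rank \cite{KW}. All of this starts from a smooth analytic group. We know of no structure theorem for a proper group which is merely given as a perfectoid space or as a $v$-sheaf. In this article we prove analogues of both facts in that generality.

\subsection{Classification of universal covers}
By a \emph{proper group} we mean an abelian $v$-sheaf which is proper over $K$. Abeloids are examples, and so are the sheaves $\ul\Sigma$ of compact Hausdorff abelian groups $\Sigma$. A third example is the kernel $E^0$ of the tropicalisation map of a Raynaud extension; thus $\G_m^0$ is the unit circle. Limits and quotients give many more.

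If a proper group $G$ is $p$-divisible, it is a quotient of $\wt G=\varprojlim_{[p]}G$. The possible universal covers are therefore the uniquely $p$-divisible proper groups, and our main result classifies these.

For a semi-abelian variety $H$ over $k$ whose torus has cocharacter lattice $X_*$, let $D(H)$ be the pushout of
\[H(k)\leftarrow X_*\otimes k^\times\to X_*\otimes K^\times/(1+\m),\]
where $\m$ is the maximal ideal of $\O_K$. Then $D(\ol E)=E(K)/E^+(K)$, where $E^+$ is the kernel of reduction. This is the kind of group in which logarithmic $1$-motives take their values \cite{KKN}.

\begin{Definition}
Let $\mathcal S$ be the category of semi-abelian varieties over $k$ with morphisms $\Hom(H,H')\tf$. A \emph{reduction datum} is a triple $(H,\Delta,\xi)$ consisting of a pro-object $H=(H_i)_i$ of $\mathcal S$, a torsion-free $\Z\tf$-module $\Delta$, and an element
\[\xi\in\textstyle\varprojlim_i\,\Delta\otimes D(H_i).\]
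A morphism $(H,\Delta,\xi)\to(H',\Delta',\xi')$ is a pair of morphisms $f:H\to H'$ and $h:\Delta'\to\Delta$ such that $(1\otimes D(f))\xi=(h\otimes1)\xi'$.
\end{Definition}

\begin{Theorem}\label{t:main}\leavevmode
\begin{enumerate}
\item Every uniquely $p$-divisible proper group $G$ sits in a functorial exact sequence
\[0\to\textstyle\varprojlim_i\wt E_i^0\to G\to\ul\Sigma\to0,\]
where the $E_i$ are Raynaud extensions and $\Sigma$ is a compact Hausdorff abelian group.
\item Let $H=(\ol E_i)_i$, let $\Delta$ be the Pontryagin dual of $\Sigma$, and let $\xi$ be the extension class. Then $G\mapsto(H,\Delta,\xi)$ is an equivalence of categories
\[\{\text{connected uniquely $p$-divisible proper groups}\}\xrightarrow{\ \sim\ }\{\text{reduction data}\}.\]
\item For an abeloid $A=E/M$, the datum of $\wt A$ is $(\ol E,\ \Hom(M,\Z\tf),\ M\to D(\ol E))$.
\end{enumerate}
\end{Theorem}

The group $D(\ol E)\tf$ is $\wt E(K)$ modulo topological $p$-torsion. So Heuer's description of $\Hom(\wt A,\wt A')$ says that this functor is fully faithful on the objects in part~3. Our proof does not use that description.

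Over $\C_p$, Heuer showed that $\wtt A$ is determined by the rank of $T$ and the isogeny class of $\ol B$ \cite[Theorem~1.1]{H1}. This extends to a unique factorisation theorem.

\begin{Corollary}\label{c:Cp}
Let $K=\C_p$ or $\C_p^\flat$. Every uniquely divisible proper group is a product, with uniquely determined cardinal multiplicities, of the adelic covers $\wtt G$ of the following groups $G$:
\begin{enumerate}
\item the circle $\ul{\R/\Z}$,
\item the unit circle $\G_m^0$,
\item one Tate curve,
\item for each isogeny class of simple abelian varieties over $\ol\F_p$, one abeloid with good reduction in this class.
\end{enumerate}
\end{Corollary}

\subsection{Uniformisation of perfectoid groups}
A proper $v$-sheaf may have a boundary, as the unit circle does. To exclude this, we ask that $G$ be \emph{universally open}: $|G\times S|\to|S|$ is open for every perfectoid space $S$ over $K$. This holds for smooth proper rigid spaces \cite[Propositions~23.11 and~24.4]{S1}, and hence for $\wt A$, $\wtt A$ and their quotients. We obtain the following analogue of the second fact above.

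\begin{Theorem}\label{t:unif}
Let $G$ be a connected group object in perfectoid spaces which is proper and universally open over $K$. Then $G$ is commutative and divisible. There are an abeloid variety $A$ and a profinite subgroup $\Lambda\subseteq\wtt A$ such that
\[\wtt G\cong\wtt A,\qquad G\cong\wtt A/\Lambda.\]
If $G'=\wtt A'/\Lambda'$ is another such group, every morphism $G\to G'$ of perfectoid spaces over $K$ is, up to translation, induced by a unique homomorphism $\wtt A\to\wtt A'$ sending $\Lambda$ into $\Lambda'$.
\end{Theorem}

No smoothness and no bound on the dimension are assumed. In particular, the covers $\wtt A$ are exactly the torsion-free connected perfectoid groups which are proper and universally open. The example of $\wt\G_m^0$ shows that universal openness cannot be omitted.

\subsection{Overview of the proof}
The difficulty is that a proper group $G$ comes with no functions, no Lie algebra and no model of finite type. We work with its Berkovich space, which is a compact monoid under the convolution of \cite[\S5.2]{Ber}. In \S\ref{s:skel} we show that a minimal idempotent is the generic point of a subgroup $G^0$ with $G/G^0=\ul\Sigma$. Over a large base field, the residue field of this point is a union of function fields of algebraic groups.

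These steps adapt ideas from the model theory of valued fields, though we use no model theory. Proposition~\ref{p:dom} is a version for $v$-sheaves of the stable domination of Haskell--Hrushovski--Macpherson \cite{HHM}. The claim in the proof of Theorem~\ref{t:skel} follows an argument of Chernikov--Gannon--Krupi\'nski for idempotent types in abelian groups \cite{CGK}. Hrushovski--Rideau \cite{HR} decompose definable abelian groups in a similar way, and Proposition~\ref{p:red} and Step~1 of Proposition~\ref{p:inj} are modelled on their work. Proposition~\ref{p:red} also parallels Perrin's approximation of quasi-compact group schemes \cite{Per}.

If $p$ is invertible on $G$, these algebraic groups are semi-abelian, and a form of Drinfeld's rigidity lemma gives a surjection $G^0\to\varprojlim\wt E_i^0$. The central step, in \S\ref{s:irr}, is that it is injective. For this we apply the whole construction to the kernel and study the generic fibre as a torsor. In \S\ref{s:gen} we compute the extensions of $\ul\Sigma$ by $G^0$. In \S\ref{s:unif} we deduce Theorem~\ref{t:unif}: an affinoid neighbourhood of the identity bounds the dimension, and almost acyclicity forces $\Lambda$ to be profinite.

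\subsection*{Notation}
The field $K$ may have characteristic $0$ or $p$. An \emph{extension} $C$ of $K$ is always complete and algebraically closed. The residue field of a valued field $L$ is $k_L$. We call $K$ \emph{maximal} if it is spherically complete and $|K^\times|=\R_{>0}$. Every $K$ has a maximal extension with the same residue field. Over a maximal field, finite-dimensional normed spaces have orthonormal bases.

Sheaves are small $v$-sheaves on perfectoid spaces over $K$, and we identify adic spaces with their sheaves. Cohomology and $\Ext$-groups refer to the $v$-topology. We write $X(C)=X(C,\O_C)$. Algebraic groups over $k$ are smooth, connected and commutative. Two fields are \emph{free} over a common subfield if they are algebraically independent over it. Over $k$, this is the same as being linearly disjoint.

\section{Preparations: points of proper $v$-sheaves}
In this section we set up the calculus of points on which the proofs rely, and we prove two vanishing results for Raynaud extensions.

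\subsection{Recollections on proper sheaves}
A sheaf $X$ is proper over $K$ if and only if it is qcqs and $X(R,R^+)$ does not depend on $R^+$. We use the following consequences of \cite[\S\S12, 13, 18]{S1}.
\begin{itemize}
\item For a perfectoid $K$-algebra $R$, let $R^+$ be the integral closure of $\O_K+R^{\circ\circ}$. Then $S_R:=\Spa(R,R^+)$ is proper. Every proper sheaf is a quotient of some $S_R$.
\item The rank one points of $|X|$ form the Berkovich space $[X]$, which we topologise as a quotient of $|X|$. For proper $X$ it is compact Hausdorff, and $[S_R]$ is the Berkovich spectrum $\M(R)$.
\item A morphism of proper sheaves is surjective if it is so on Berkovich spaces, by the valuative criterion and \cite[Lemma~12.11]{S1}. Applying this to diagonals and equalisers, we see that injectivity and equality of morphisms can be tested on points with values in extensions of $K$.
\item Limits and images of proper sheaves are proper, and so are extensions and quotients of proper groups by proper groups. The functor $[-]$ commutes with cofiltered limits, so cofiltered limits of proper groups are exact.
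\item For a compact Hausdorff space $\Sigma$, the sheaf $\ul\Sigma$ of continuous maps to $\Sigma$ is proper, and $[\ul\Sigma]=\Sigma$. Morphisms $X\to\ul\Sigma$ correspond to continuous maps $[X]\to\Sigma$.
\end{itemize}

\subsection{Independent points}
For extensions $C_1,C_2$ of $K$, the tensor product norm on $C_1\otimes_KC_2$ is multiplicative \cite[Corollaire~3.14]{Poi}. It is compatible with enlarging the $C_i$. For proper $X,Y$ and $\alpha\in[X]$, $\beta\in[Y]$, it therefore defines points $\alpha\otimes\beta\in[X\times Y]$ and $\alpha_C\in[X_C]$. These operations are functorial, symmetric and associative, and $(\alpha\otimes\beta)_C=\alpha_C\otimes\beta_C$.

\begin{Lemma}\label{l:cts}
The map $\alpha\mapsto\alpha\otimes\beta$ is continuous. The sheaf $S_{C_1}\times S_{C_2}$ is connected. If $X$ is connected, then so is $X_C$.
\end{Lemma}
\begin{proof}
For continuity we may assume $X=S_R$ and $Y=S_C$. Given $f\in R\otimes C$ and $t<1$, write $f=\sum r_i\otimes c_i$ with $t$-orthogonal $c_i$. Then $|f(\alpha\otimes\beta)|$ agrees with $\max|r_i(\alpha)||c_i|$ up to a factor in $[t,1]$. So it is a uniform limit of continuous functions of $\alpha$.

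The ring $C_1\hot C_2$ is a domain, so its spectrum is connected. The fibres of the closed map $[X_C]\to[X]$ are images of such spectra.
\end{proof}

It is convenient to work in a universal domain. Fix a cardinal $\aleph=\aleph^{\aleph_0}$ which bounds the cardinalities of the fields under discussion and of perfectoid algebras covering the sheaves under discussion. Extensions of $K$ can be amalgamated, so the usual transfinite construction gives an extension $\Omega$ as follows. Call an extension $C\subseteq\Omega$ of cardinality at most $\aleph$ a \emph{small field}. Then every extension of a small field $C$ of cardinality at most $\aleph$ embeds into $\Omega$ over $C$, and every isometric $K$-isomorphism between small fields extends to $\Omega$.

Let $\Gamma$ be the group of isometric $K$-automorphisms of $\Omega$. We write $X(\Omega)$ for the union of the $X(C)$ over all small $C$. Then $[X]=X(\Omega)/\Gamma$, and we call the image $[x]\in[X]$ the \emph{class} of $x$. We write $\Gamma_x$ for the stabiliser of $x$, and $\Gamma_L$ for the pointwise stabiliser of a subfield $L$. Note that $\Omega$ is also a universal domain over any small field.

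\begin{Definition}
Two points $x\in X(\Omega)$ and $y\in Y(\Omega)$ are \emph{independent}, written $x\perp y$, if $[(x,y)]=[x]\otimes[y]$. We apply this also to a small field $C$, regarded as the tautological point of $S_C$.
\end{Definition}

Equivalently, $x$ and $y$ are defined over independent small fields. Independence is symmetric and is preserved by applying morphisms to either side. If $x\perp y$ and $(x,y)\perp z$, then $x\perp(y,z)$. Every class has a representative independent of a given point. Two independent pairs whose entries have the same classes are conjugate under $\Gamma$.

\subsection{Residue fields}
\begin{Definition}
For $x\in X(\Omega)$, let $\kappa(x)\subseteq k_\Omega$ be the fixed field of $\Gamma_x$.
\end{Definition}

Conjugate points have canonically isomorphic fields $\kappa(x)$, so each class $\alpha$ has a field $\kappa(\alpha)$. For an element $f$ or a subfield $F$ of $\kappa(\alpha)$ and a point $x$ of class $\alpha$, we write $f(x)$ and $F(x)$ for the images in $k_\Omega$.

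\begin{Lemma}\label{l:fix}
If $L\supseteq K$ is a complete subfield of a small field, the fixed field of $\Gamma_L$ in $k_\Omega$ is the perfection of $k_L$.
\end{Lemma}
\begin{proof}
Let $C$ be the completed algebraic closure of $L$. Then $\Gamma_L$ surjects onto $\Aut(k_C/k_L)$. If the residue of $t\in\O_\Omega$ is not in $k_C$, then $t$ and $t+1$ both define the Gauss norm over $C$, so they are conjugate under $\Gamma_C$.
\end{proof}

\begin{Lemma}\label{l:move}
Let $x\in X(C)$ and let $C'\supseteq C$ be small. There is $\sigma\in\Gamma_x$ such that $\sigma k_C$ and $k_{C'}$ are free over $\kappa(x)$.
\end{Lemma}
\begin{proof}
Let $Z\subseteq[S_C\times S_{C'}]$ be the closed subset on which the two maps to $X$ agree. Its points are the classes of the pairs of embeddings $(\sigma|_C,\mathrm{id}_{C'})$ with $\sigma\in\Gamma_x$. Let $t=(t_i)$ be a transcendence basis of $k_C/\kappa(x)$. For a non-zero polynomial $\Phi$ over $k_{C'}$, the condition $\Phi(\sigma t)\neq0$ says that a certain element of $C\otimes C'$ has absolute value $1$. So it defines a closed subset $Z_\Phi\subseteq Z$.

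The monomials in $t$ are linearly independent over the fixed field of $\Gamma_x$. By Artin's lemma, the functions $\sigma\mapsto\sigma(t^\nu)$ on $\Gamma_x$ are then linearly independent over $k_\Omega$. Hence $Z_\Phi\neq\emptyset$. Since $Z_\Phi\cap Z_{\Phi'}=Z_{\Phi\Phi'}$, compactness gives a point in all $Z_\Phi$.
\end{proof}

We recall a fact of linear algebra. Let $k_1,k_2$ be free over $k$ and let $a\in k_1k_2$. There is a smallest field $k\subseteq k_a\subseteq k_1$ with $a\in k_ak_2$, the \emph{field of definition} of $a$. It is finitely generated and does not change if $k_1$ is enlarged to a field $k_1'$ free from $k_2$. A $k$-embedding $\sigma:k_1\to k_1'$ with $(\sigma\otimes1)a=a$ is the identity on $k_a$. Indeed, $k_a$ is generated by the coefficients of the reduced echelon basis of the $k_1$-subspace $\{(f,g):f=ag\}$ of $k_1\otimes_k(k_2\oplus k_2)$.

\begin{Proposition}\label{p:dom}
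Let $K$ be maximal. Then $x\perp y$ if and only if $\kappa(x)$ and $\kappa(y)$ are free over $k$. In this case $\kappa(x,y)=\kappa(x)\kappa(y)$.
\end{Proposition}
\begin{proof}
Small fields $C_1,C_2$ are independent if and only if $(a_ib_j)$ is orthonormal for all finite orthonormal families $(a_i)$ in $C_1$ and $(b_j)$ in $C_2$. This says that their residue fields $k_1,k_2$ are linearly disjoint. In this case $C_1C_2$ has residue field $k_1k_2$. In particular, $x\perp y$ implies that $\kappa(x)$ and $\kappa(y)$ are free.

Conversely, assume that they are free, and let $x,y$ be defined over $C$. By Lemma~\ref{l:move}, there is $\sigma\in\Gamma_x$ such that $\sigma k_C$ is free from $k_C$ over $\kappa(x)$, hence from $\kappa(y)$ over $k$. Apply the lemma again, with $C'\supseteq C\cup\sigma C$. This gives $\tau\in\Gamma_y$ such that $\tau k_C$ is free from $\sigma k_C$ over $k$. So $x$ and $y$ are defined over the independent fields $\sigma C$ and $\tau C$.

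Finally, let $x,y$ be defined over $C_1\perp C_2$, and let $a\in\kappa(x,y)$. By Lemma~\ref{l:fix} we have $a\in k_1k_2$. Let $\sigma\in\Gamma_x$. After conjugating $(C_2,y,a)$ over $C_1$, which does not change $k_a$, we may assume that $C_2$ is independent of a small field containing $C_1\cup\sigma C_1$. Then some element of $\Gamma$ agrees with $\sigma$ on $C_1$ and is trivial on $C_2$. It fixes $(x,y)$, hence $a$, and so $\sigma$ fixes $k_a$. This shows $a\in\kappa(x)k_2$. By symmetry $a\in k_1\kappa(y)$. These two fields are linearly disjoint over $\kappa(x)\kappa(y)$, so this is their intersection.
\end{proof}

\subsection{Recollections on Raynaud extensions}
A Raynaud extension $T\to E\to B$ is obtained by pushout from the generic fibre of a formal semi-abelian scheme over $\O_K$ \cite{BL}. Every semi-abelian variety over $k$ is a special fibre $\ol E$, since it lifts to a formal semi-abelian scheme over $W(k)$. With $V_E=X_*(T)\otimes\R$, we have the exact sequence
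\[0\to E^0\to E\xrightarrow{\trop}\ul{V_E}\to0,\]
where $E^0$ is a divisible proper group. The kernel of reduction $E^+\subseteq E^0$ is an open polydisc whose group law is a formal group over $\O_K$. We have $E^0(C)/E^+(C)=\ol E(k_C)$. A morphism to $E$ factors through $E^+$ if it does so on rank one points. We use the same notation for $E=\G_a$, where $E^0$ is the closure of the unit disc.

\begin{Lemma}\label{l:rig}
For a uniquely $p$-divisible proper group $G$, we have $\Ext^i(G,E^+)=0$ for all $i\geq0$. For an affinoid perfectoid space $X$, we have $H^1(X,E^+)=0$.
\end{Lemma}
\begin{proof}
For $0\neq a\in\m$, let $E_a\subseteq E^+$ be the subgroup with coordinates in $a\O^{\circ\circ}$. Then $E^+=\varinjlim_aE_a$. Cohomology of qcqs sheaves commutes with filtered colimits, and so does $\Ext^i(G,-)$, by the Breen--Deligne resolution \cite[Theorem~4.5]{S2}. We may thus replace $E^+$ by $E_a$.

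As the $v$-site is replete, $E_a=R\varprojlim_nE_a/E_{a^n}$. Each $E_a/E_{a^n}$ is a successive extension of copies of $\O^{\circ\circ}/a\O^{\circ\circ}$. This sheaf is killed by a power of $p$, which gives the first claim. It is acyclic on $X$, since $\O^{\circ\circ}=\m\otimes\O^+$ and $\O^+$ is almost acyclic \cite[Proposition~8.8]{S1}. This gives the second.
\end{proof}

In characteristic $0$, the next lemma is a special case of \cite[Theorem~1.1]{H2}. We give the argument, which follows that paper, so as to include characteristic $p$.

\begin{Lemma}\label{l:tors}
Let $X=\ul S\times\Spa C$ for a profinite set $S$. Then $H^1(X,E)=0$.
\end{Lemma}
\begin{proof}
Represent a torsor by a cocycle $c\in E(X'\times_XX')$ for an affinoid perfectoid cover $X'\to X$. By \cite[\S2.2]{H2}, $X'$ is a tilde-limit of rational opens $X_i$ of polydiscs over $X$ such that each $X_i\to X$ has a section. Moreover, $\varinjlim\O(X_i)$ is dense in $\O(X')$, and the same holds for the fibre powers over $X$. By quasi-compactness, a map from a finite level which lands in an open subset in the limit already does so at some finite level.

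Since $E$ is smooth, it is covered by affinoids $V$ which are closed in a polydisc and are retracts of an open neighbourhood in it \cite{Kie}. Cover $X'\times_XX'$ by finitely many rational opens $U$ which $c$ maps into such a $V$. We approximate the coordinates of $c|_U$ and apply the retraction. For large $i$, this gives maps to $E$ on a rational cover of $X_i\times_XX_i$ which agree with $c$ modulo $E^+$ in the limit.

After increasing $i$, these maps glue to a cocycle for $X_i\to X$ with values in $E/E^+$. It is a coboundary, because $X_i\to X$ has a section. So the torsor comes from $H^1(X,E^+)=0$.
\end{proof}

\section{Proper groups: skeleton and reduction}\label{s:skel}
The results of this section hold for all proper groups, divisible or not.

\subsection{The skeleton}
\begin{Definition}
A proper group $G$ is \emph{irreducible} if there is $e\in[G]$ such that, for every $C$, the point $e_C\in[G_C]$ is fixed by all translations by $G(C)$. The points of class $e$ are called \emph{generic}.
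\end{Definition}

Explicitly, if $x\in G(C)$ and $g\perp C$ is generic, then $x+g$ is generic and independent of $C$. The class $e$ is unique, since the sum of independent points from two such classes lies in both. So it is preserved by automorphisms.

Every point $x=(x+g)-g$ is a difference of generic points. Hence a generic $g\in G(C)$ gives a surjection
\begin{equation}\label{eq:diff}
S_C\times S_C\to G,\qquad(s,s')\mapsto g(s)-g(s').
\end{equation}
It follows that $G$ is connected, that every homomorphism $G\to\ul\Sigma$ vanishes, and that $G=0$ if $0$ is generic. Irreducibility is preserved by base change, by quotients, and by cofiltered limits with surjective transition maps.

\begin{Example}\label{e:E0}
There is a unique $e\in[E^0]$ reducing to the generic point of $\ol E$, and its completed residue field has residue field $k(\ol E)$ \cite[Proposition~2.4.4]{Ber}. The corresponding point over $C$ is $e_C$, and it is translation invariant by uniqueness. So $E^0$ and $\wt E^0$ are irreducible.
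\end{Example}

\begin{Theorem}\label{t:skel}
Every proper group $G$ has a unique irreducible subgroup $G^0$ such that $G/G^0=\ul\Sigma$ for a compact Hausdorff group $\Sigma$.
\end{Theorem}
\begin{proof}
Uniqueness holds because irreducible groups map trivially to $\ul\Sigma$.

For $\alpha,\beta\in[G]$, let $\alpha*\beta$ be the image of $\alpha\otimes\beta$ under addition. This makes $[G]$ a commutative monoid. The ideals $\alpha*[G]$ are closed by Lemma~\ref{l:cts}, and any finitely many of them meet. So some $\gamma$ lies in all of them. Write $\gamma=\gamma*\gamma*\delta$ and put $e=\gamma*\delta$. Then
\begin{equation}\label{eq:idem}
e*e=e,\qquad e\in\alpha*[G]\quad\text{for all }\alpha\in[G].
\end{equation}

\emph{Claim: translation by any $a\in G(C)$ of class $e$ fixes $e_C$.} Let $g\perp C$ have class $e$. Then $a+g$ has class $e$, and we need to show $a+g\perp C$. We can check this after base change to an extension independent of $(C,g)$, so we may assume that $K$ is maximal.

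Suppose that it fails. By Proposition~\ref{p:dom}, there is a finitely generated $F\subseteq\kappa(e)$ such that $F(a+g)$ is not free from $k_C$. Let $n\geq2$ exceed the transcendence degree of $F$. Choose mutually independent conjugates $(C_i,a_i)$ of $(C,a)$ for $1\leq i\leq n$, and put $b=\sum a_i$. Then $b-a_i$ has class $e$ and is independent of $C_i$. So $(C_i,b)$ is conjugate to $(C,a+g)$, and $F(b)$ is not free from any $k_{C_i}$. As the $k_{C_i}$ are mutually free, the transcendence degree of $F(b)$ over $k_{C_1}\cdots k_{C_i}$ drops at each of the $n$ steps. This contradiction proves the claim.

The points of $G(\Omega)$ which fix $e_C$ for all large $C$ form a subgroup. By projection, they fix $e_C$ for every $C$ over which they are defined. This subgroup contains all points of class $e$, and each of its elements is a difference of two such points. It is therefore $G^0(\Omega)$, where $G^0$ is the image of \eqref{eq:diff} for a point $g$ of class $e$. Thus $G^0$ is an irreducible proper subgroup.

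Let $Q=G/G^0$, and let $x\in Q(\Omega)$ and $\sigma\in\Gamma$. By \eqref{eq:idem} there is $\beta\in[Q]$ with $[x]*\beta=[0]$. Choose $y$ of class $\beta$ independent of $(x,\sigma x)$. Then $x+y=0=\sigma x+y$. So $\Gamma$ acts trivially on $Q(\Omega)$, and $Q\to\ul{[Q]}$ is an isomorphism. The group law of $Q$ makes $\Sigma=[Q]$ a topological group.
\end{proof}

We call $\Sigma$ the \emph{skeleton} of $G$. The sequence $G^0\to G\to\ul\Sigma$ is functorial and commutes with base change. The fibres of $[G]\to\Sigma$ are images of the connected spaces $[G^0_C]$. So $G$ is connected if and only if $\Sigma$ is.

\subsection{The reduction of an irreducible group}
\begin{Proposition}\label{p:red}
Let $K$ be maximal and let $G$ be irreducible. Then $\kappa(e)$ is a directed union of function fields $F$ of algebraic groups $H_F$ over $k$ such that:
\begin{enumerate}
\item the tautological map from generic points of $G$ to generic points of $H_F$ extends to a $\Gamma$-equivariant homomorphism $\pi_F:G(\Omega)\to H_F(k_\Omega)$;
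\item an inclusion $F\subseteq F'$ induces a surjective homomorphism $H_{F'}\to H_F$.
\end{enumerate}
If $G\neq0$, then $H_F\neq0$ for some $F$.
\end{Proposition}
\begin{proof}
Let $g,h,l$ be mutually independent generic points. Call a subfield $k\subseteq F\subseteq\kappa(e)$ \emph{stable} if $F(g+h)\subseteq F(g)F(h)$. We first show that every $f\in\kappa(e)$ lies in a finitely generated stable subfield.

By Proposition~\ref{p:dom}, $f(g+h)\in\kappa(g)\kappa(h)$. Let $F(g)\subseteq\kappa(g)$ be its field of definition. Then $f((g+h)+l)$ has field of definition $F(g+h)$ relative to $\kappa(l)$. On the other hand,
\[f(g+(h+l))\in F(g)\kappa(h+l)\subseteq F(g)\kappa(h)\kappa(l).\]
Therefore $F(g+h)\subseteq F(g)\kappa(h)$. By symmetry $F(g+h)\subseteq\kappa(g)F(h)$, so $F$ is stable. Stability for the independent pair $(g+h,-h)$ gives $F(g)\subseteq F(g+h)\kappa(h)$. Hence
\[f(g+h)\in F(g+h)\kappa(h)\cap\kappa(g+h)=F(g+h),\]
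that is, $f\in F$.

Composita of stable fields are stable. So $\kappa(e)$ is the directed union of the finitely generated stable subfields $F$ which are preserved by the automorphism $-1$ of $G$. For these,
\[F(g)F(h)=F(g)F(g+h)=F(h)F(g+h).\]
Thus addition defines a commutative birational group law on a model of $F$. By Weil's theorem \cite[\S5.1]{BLR}, $F$ is the function field of an algebraic group $H_F$, and the tautological map $\pi$ satisfies $\pi(g+h)=\pi(g)+\pi(h)$. Part~2 holds because a generically additive rational map of algebraic groups is a homomorphism.

For arbitrary $x$, set $\pi_F(x)=\pi(x+g)-\pi(g)$ with $g\perp x$ generic. Any generic $g'\perp(x,g)$ has the form $g+h$ with $h\perp(x,g)$ generic, so it gives the same value. Any two choices of $g$ have a common such $g'$. Hence $\pi_F$ is well defined and equivariant, and it extends $\pi$. For additivity, take $g\perp(x,y)$ and use $y+g$ to compute $\pi_F(x)$.

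Finally, suppose $\kappa(e)=k$. Then $g\perp-g$ by Proposition~\ref{p:dom}. So $0$ is generic and $G=0$.
\end{proof}

So far $\pi_F$ is only a map on points. It automatically comes from a morphism of sheaves:

\begin{Lemma}\label{l:sheaf}
Let $K$ be arbitrary, let $G$ be irreducible, and let $E$ be a Raynaud extension or $\G_a$. Every $\Gamma$-equivariant homomorphism $\pi:G(\Omega)\to\ol E(k_\Omega)$ is induced by a homomorphism $G\to E/E^+$.
\end{Lemma}
\begin{proof}
Let $g\in G(C)$ be generic. By Lemma~\ref{l:fix}, $\pi(g)\in\ol E(k_C)$. Lift it to $y\in E^0(C)$ and consider
\[S_C\times S_C\to E,\qquad(s,s')\mapsto y(s)-y(s').\]
On $\Omega$-points, its reduction is the composition of the surjection \eqref{eq:diff} with $\pi$. So its two pullbacks to $S_C^2\times_GS_C^2$ agree modulo $E^+$, and it descends to a morphism $G\to E/E^+$. Additivity is checked in the same way on $S_C^4\times_GS_C^2$.
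\end{proof}

\section{Classification of universal covers: irreducible groups}\label{s:irr}
We now assume that $p$ is invertible, and show that an irreducible group is then determined by its reduction.

\subsection{Morphisms}
\begin{Proposition}\label{p:hom}
Let $E,E'$ be Raynaud extensions.
\begin{enumerate}
\item Let $G$ be irreducible and uniquely $p$-divisible. Reduction identifies $\Hom(G,\wt E^0)$ with the group of $\Gamma$-equivariant homomorphisms $\pi:G(\Omega)\to\ol E(k_\Omega)$. If $\pi$ preserves generic points, then $G\to\wt E^0$ is surjective.
\item We have $\Hom(\wt E^0,\wt E'^0)=\Hom(\ol E,\ol E')\tf$, compatibly with composition.
\end{enumerate}
\end{Proposition}
\begin{proof}
We have $\Hom(G,\wt E^0)=\Hom(G,E^0)$, and $\Hom(G,E)=\Hom(G,E/E^+)$ by Lemma~\ref{l:rig}. Together with Lemma~\ref{l:sheaf}, this gives the bijection in part~1. If $\pi$ preserves generic points, the image of $G\to E^0$ contains all generic points, so it is all of $E^0$. Since $G$ is $p$-divisible, it then surjects onto $\wt E^0$.

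For part~2, let $g=(g_n)_n$ be generic in $\wt E^0$, with reductions $\ol g_n$. The field $\bigcup_nk(\ol g_n)$ is perfect, because $[p]$ factors through Frobenius. By Example~\ref{e:E0} and Lemma~\ref{l:fix}, it equals $\kappa(g)$. An equivariant homomorphism $\pi$ to $\ol E'(k_\Omega)$ therefore satisfies $\pi(g)=f(\ol g_n)$ for some $n$ and some rational map $f:\ol E\dashrightarrow\ol E'$. By equivariance, this holds for all generic $g$. So $f$ is a homomorphism, and $\pi$ is induced by $p^{-n}f$. This element is unique, as $\wt E^0(\Omega)\to\ol E(k_\Omega)$ is surjective.
\end{proof}

Choose a Raynaud extension lifting each object of $\mathcal S$. For a pro-object $H=(\ol E_i)_i$, we can then define $P(H)=\varprojlim_i\wt E_i^0$.

\begin{Theorem}\label{t:irr}
The functor $P$ is an equivalence from the category of pro-objects of $\mathcal S$ to the category of irreducible uniquely $p$-divisible proper groups.
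\end{Theorem}

\begin{proof}[Proof of full faithfulness]
For fixed $i$, the images of $\ol E_j\to\ol E_i$ stabilise for dimension reasons. So we may, and always will, assume that the transition maps are surjective. In particular, $P(H)$ is irreducible.

The kernels $N_i$ of $P(H)\to\wt E_i^0$ are uniquely $p$-divisible and have trivial intersection. By compactness, a homomorphism $P(H)\to E'$ sends some $N_i$ into $E'^+$. By Lemma~\ref{l:rig}, it then factors through $\wt E^0_i$. We conclude by Proposition~\ref{p:hom}.
\end{proof}

\subsection{Essential surjectivity over a maximal field}
Let $K$ be maximal and let $G$ be irreducible and uniquely $p$-divisible. The groups $H_F$ of Proposition~\ref{p:red} are $p$-divisible, since $\pi_F(g)=p\,\pi_F(g/p)$. So they contain no copy of $\G_a$, and are semi-abelian. They form a pro-object $H$. By Proposition~\ref{p:hom}, the $\pi_F$ lift to a surjection
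\[\phi:G\to P(H)=\textstyle\varprojlim_F\wt E_F^0.\]

\begin{Proposition}\label{p:inj}
The kernel $N$ of $\phi$ is zero.
\end{Proposition}
\begin{proof}
The group $N$ is proper and uniquely $p$-divisible. Let $g\in G(\Omega)$ be generic. Let $L\subseteq\Omega$ be the complete subfield generated by the residue fields of the images of all $p^{-n}g$ in all $E_F$. Then $\Gamma_L=\Gamma_{\phi(g)}\supseteq\Gamma_g$, so $k_L\subseteq\kappa(g)$. Conversely, $k_L$ contains every $F(g)$. Thus
\begin{equation}\label{eq:kL}
k_L=\kappa(g).
\end{equation}
Let $C$ be the completed algebraic closure of $L$. Then $\Gamma_C$ is normal in $\Gamma_L$, and the quotient is the absolute Galois group $\mathcal G$ of $L$.

\medskip\noindent
\emph{Step 1: $\Gamma_L$ acts transitively on $g+N(\Omega)$.}
Let $x\in g+N(\Omega)$ and let $h\perp(x,g)$ be generic. Then $x+h$ is generic. For each $F$, the pair
\[(\pi_F(x+h),\pi_F(h))=(\pi_F(g)+\pi_F(h),\pi_F(h))\]
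is a generic point of $H_F\times H_F$. So $\kappa(x+h)$ and $\kappa(h)$ are free, and $x+h\perp h$ by Proposition~\ref{p:dom}. It follows that $x=(x+h)-h$ is generic. Any $\sigma\in\Gamma$ with $\sigma g=x$ fixes $\phi(g)$, so it lies in $\Gamma_L$.

\medskip\noindent
\emph{Step 2: $N$ is irreducible.}
Let $t:N\to\ul\Sigma$ be the map to the skeleton of $N$. As $\Gamma$ acts trivially on $\Sigma$, the map
\[c:\Gamma_L\to\Sigma,\qquad c(\sigma)=t(\sigma g-g)\]
is a homomorphism. It is surjective by Step~1. We show that it vanishes. Choose a small field $C'\supseteq C$ over which $g$ is defined.

First let $\sigma\in\Gamma_C$. Choose $\tau\in\Gamma_C$ such that $\tau C'$ is independent, over the base field $C$, of a small field containing $C'\cup\sigma C'$. Then $(\tau g,g)$ and $(\tau g,\sigma g)$ are conjugate. Hence $t(\tau g-g)=t(\tau g-\sigma g)$, that is, $c(\sigma)=0$. So $c$ factors through $\mathcal G$.

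The induced map $\mathcal G\to\Sigma$ is continuous. Indeed, the compact space $\M(C'\hot_LC')$ consists of the classes of the pairs $(\sigma|_{C'},\mathrm{id}_{C'})$ with $\sigma\in\Gamma_L$. It maps continuously onto $\mathcal G$, which is therefore a quotient of it. It also maps continuously to $[N]$, by $\sigma\mapsto[\sigma g-g]$.

It follows that $\Sigma$ is profinite. Its order is prime to $p$, because $p$ acts invertibly on it. The inertia subgroup of $\mathcal G$ is pro-$p$, since $|L^\times|=\R_{>0}$ is divisible. So $c$ factors through the absolute Galois group of $k_L$. By \eqref{eq:kL}, the image of $\Gamma_g$ is dense in this group. As $c$ vanishes on $\Gamma_g$, we get $\Sigma=0$.

\medskip\noindent
\emph{Step 3: $N=0$.}
Suppose not. By Step~2, we can apply the construction of $\phi$ to $N$. This gives a surjection $\chi:N\to E^0$ for some Raynaud extension $E\neq0$.

The fibre $Y$ of $\phi$ over $\phi(g)\in P(H)(C)$ is an $N$-torsor over $\Spa C$, with $Y(\Omega)=g+N(\Omega)$. By Lemma~\ref{l:tors}, its pushout along $N\to E$ is trivial. So there is a morphism $\psi:Y\to E$ such that
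\[\psi(y+n)=\psi(y)+\chi(n).\]
Since $\trop:E(C)\to V_E$ is surjective, we may assume after a translation that $\psi(g)\in E^0(\Omega)$. Then $\psi$ induces a $\Gamma_C$-equivariant bijection
\[Y(\Omega)/(\ker\chi)(\Omega)\xrightarrow{\ \sim\ }E^0(\Omega).\]
By Step~1, $\Gamma_L$ acts transitively on the left-hand side. Its normal subgroup $\Gamma_C$ fixes the point corresponding to $0$, and hence fixes every point. But $\Gamma_C$ does not act trivially on $E^0(\Omega)$, since $\dim\ol E>0$. This is a contradiction.
\end{proof}

\subsection{Descent}
\begin{proof}[End of the proof of Theorem~\ref{t:irr}]
Let $K$ be arbitrary and let $G$ be irreducible and uniquely $p$-divisible. Choose a maximal extension $L$ with $k_L=k$. By Proposition~\ref{p:inj}, $G_L\cong P(H)_L$ for a pro-object $H$ of $\mathcal S$. It remains to see that every homomorphism $\phi:G_L\to E_L$, with $E$ defined over $K$, descends to $K$.

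As $E$ is partially proper, $\phi$ extends to $G\times S_L$. Let $S=S_L\times S_L$, and let $f:G\times S\to E$ be the difference of the two pullbacks. By Lemma~\ref{l:cts}, the map
\[[S]\to[E],\qquad\alpha\mapsto f(e\otimes\alpha)\]
is continuous. Suppose that it sends the class of $s\in S(C)$ into $[E^+]$. Then $f_s:G_C\to E_C$ sends generic points, and hence all points, into $E^+$. So $f_s=0$ by Lemma~\ref{l:rig}.

The locus where $f_s=0$ is therefore both the preimage of the open set $[E^+]$ and the preimage of the closed point $0$. It contains the diagonal, and $[S]$ is connected. So $f=0$, and $\phi$ descends.
\end{proof}

\section{Classification of universal covers: the general case}\label{s:gen}
Theorems~\ref{t:skel} and~\ref{t:irr} prove Theorem~\ref{t:main}.1, because $p$ is invertible on $G^0$ by functoriality. It remains to describe the possible extensions.

\subsection{The proper group of a $1$-motive}
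Let $M$ be a finite free $\Z$-module and let $u:M\to E(K)$ be any homomorphism. Let $\lambda:M_\R\to V_E$ be the linear extension of $\trop\circ\,u$. We define
\[G_u=\big(E\times_{\ul{V_E}}\ul{M_\R}\big)\big/M,\]
where $M$ is embedded by $m\mapsto(u(m),m)$. This is a divisible proper group, and it sits in an exact sequence
\[0\to E^0\to G_u\to\ul{M_\R/M}\to0.\]
If $\lambda$ is bijective, then $G_u$ is the abeloid $E/M$.

\begin{Proposition}\label{p:ext}
Let $\Sigma$ be a connected compact abelian group on which $p$ is invertible, and let $\Delta$ be its Pontryagin dual. Then $\Hom(\ul\Sigma,\wt E^0)=0$, and there is an isomorphism
\[\Ext^1(\ul\Sigma,\wt E^0)=\Delta\otimes D(\ol E),\]
functorial in $\Sigma$ and in $\ol E\in\mathcal S$. It sends the class of $\wt G_u$ to $u$ modulo $E^+(K)$.
\end{Proposition}
\begin{proof}
The first claim holds because $E(K)$ is totally disconnected.

The kernel $\varprojlim E[p^n]$ of $\wt E\to E$ is derived $p$-complete. So $\Ext^1(\ul\Sigma,-)$ takes the same value on $\wt E^0$ as on $E^0$, and on $\wt E$ as on $E$. For $x\in E(K)$, the group $(E\times\ul\R)/\Z(x,1)$ is an extension of $\ul{\R/\Z}$ by $E$. Pulling it back along characters of $\Sigma$ defines a homomorphism
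\[\epsilon:\Delta\otimes E(K)\to\Ext^1(\ul\Sigma,E).\]

For a map in the other direction, we evaluate sheaves on $\ul S$ for profinite sets $S$. This turns abelian $v$-sheaves into condensed abelian groups. By Lemma~\ref{l:rig}, $E/E^+$ becomes the discrete group $D=D(\ol E)$. If $Q$ is an extension of $\ul\Sigma$ by $E$, then by Lemma~\ref{l:tors}, $Q/E^+$ becomes a condensed extension of $\Sigma$ by $D$.

Such extensions are classified by $\Delta\otimes D$, via the same formula as for $\epsilon$. For products of circles this is \cite[Theorem~4.3]{S2}, which also gives the vanishing of the other $\Ext$-groups. The general case follows from a free resolution of $\Delta$. We obtain a homomorphism
\[\delta:\Ext^1(\ul\Sigma,E)\to\Delta\otimes D\]
such that $\delta\circ\epsilon$ is the natural surjection.

Suppose $\delta(Q)=0$. Since $\ul\Sigma$ is a quotient of a profinite sheaf by a profinite equivalence relation, a condensed splitting gives a splitting of $Q/E^+\to\ul\Sigma$. As $\Ext^1(\ul\Sigma,E^+)=0$, the extension $Q$ splits. So $\delta$ is bijective and $\epsilon$ is surjective.

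The map $\Ext^1(\ul\Sigma,E^0)\to\Ext^1(\ul\Sigma,E)$ is injective, because $\Hom(\ul\Sigma,\ul{V_E})=0$. It is surjective, because $(E\times\ul\R)/\Z(x,1)$ is the pushout of $G_u$ for the map $u:\Z\to E(K)$ with $u(1)=x$. This gives the isomorphism and its value on $\wt G_u$.

Functoriality in $\Sigma$ is clear. A homomorphism $f:\ol E\to\ol E'$ induces $T\to T'$ on tori. By Proposition~\ref{p:hom}, the resulting maps $\wt T\to\wt T'$ and $\wt E^0\to\wt E'^0$ agree on $\wt T^0$. They therefore glue to a homomorphism
\[\wt E=(\wt T\times\wt E^0)/\wt T^0\to\wt E',\]
which lifts $D(f)$ on $K$-points. The analogue of $\epsilon$ for $\wt E$ is compatible with this homomorphism. This proves functoriality in $\ol E$.
\end{proof}

\subsection{Main Theorem}
\begin{proof}[Proof of Theorem~\ref{t:main}]
A compact abelian group is connected and uniquely $p$-divisible if and only if its dual is a torsion-free $\Z\tf$-module. For such a group $\Sigma$, extensions of $\ul\Sigma$ by $\wt E_i^0$ have no non-trivial automorphisms. So a compatible family of extension classes defines an inverse system of extensions, whose limit is an extension by $P(H)$. Conversely, an extension by $P(H)$ is the limit of its pushouts. Hence
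\[\Ext^1(\ul\Sigma,P(H))=\textstyle\varprojlim_i\,\Delta\otimes D(H_i).\]
This defines the functor in part~2 and shows that it is essentially surjective.

A homomorphism $G\to G'$ induces maps $G^0\to G'^0$ and $\Sigma\to\Sigma'$. A pair of such maps comes from $G\to G'$ if and only if the pushout of the class of $G$ equals the pullback of the class of $G'$. The homomorphism is then unique, as $\Hom(\ul\Sigma,G'^0)=0$. By Theorem~\ref{t:irr}, Pontryagin duality and Proposition~\ref{p:ext}, these pairs are exactly the morphisms of reduction data.

Part~3 is the last sentence of Proposition~\ref{p:ext}.
\end{proof}

\begin{Corollary}\label{c:lim}
Every connected uniquely $p$-divisible proper group is a cofiltered limit of groups $\wt G_u$, with transition maps that are surjective on the irreducible parts and on the skeleta.
\end{Corollary}
\begin{proof}
The datum $(H,\Delta,\xi)$ is the cofiltered limit of the data $(H_i,\Delta_0,\xi_0)$, where $\Delta_0\subseteq\Delta$ is finitely generated and $\xi_0\in\Delta_0\otimes D(H_i)$ maps to $\xi_i$. Each of these is the datum of some $\wt G_u$. The map to the limit of these groups is an isomorphism on irreducible parts and on skeleta, hence an isomorphism.
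\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:Cp}]
A uniquely divisible proper group is connected, because its skeleton is divisible. In its datum, $\Delta$ is a $\Q$-vector space, and $H$ amounts to a pro-object in semi-abelian varieties up to isogeny.

Over $k=\ol\F_p$, all points of semi-abelian varieties are torsion. So extensions of abelian varieties by tori split up to isogeny, and the isogeny category is semisimple. Thus $H$ is a product of simple objects, with unique multiplicities.

Since moreover $|K^\times|\cong\Q$, the element $\xi$ is just a linear map $\varinjlim_iX^*(T_i)_\Q\to\Delta$, where $T_i$ is the torus of $H_i$. A linear map is a direct sum of copies of $0\to\Q$, of $\Q\to0$ and of $\mathrm{id}_\Q$, with unique multiplicities. These are the data of the first three groups in the list.
\end{proof}

\section{Uniformisation of perfectoid groups}\label{s:unif}
In this section we prove Theorem~\ref{t:unif}. Let $G$ be as in that theorem. Its hypotheses are stable under base change.

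Fix an affinoid perfectoid open neighbourhood $U\subseteq G$ of the identity. The image of $|G|\setminus|U|$ in $[G]$ is compact and misses the identity. Its complement $W\subseteq[G]$ is therefore an open neighbourhood of the identity whose preimage lies in $U$.

\subsection{Commutativity and divisibility}
We use universal openness as follows. Let $X$ be proper and universally open. Let $O\subseteq X\times Y$ be an open subsheaf such that membership of a $(C,C^+)$-point does not depend on $C^+$. By the valuative criterion, the image of $O$ in $Y$ has the same property. So it defines an open subset of $[Y]$.

\begin{Lemma}\label{l:const}\leavevmode
\begin{enumerate}
\item If a morphism $f:G\to\G_a/\G_a^+$ sends $G(\Omega)$ into $k_\Omega$, then it sends $G(\Omega)$ into $k$.
\item We have $\O(G_C)=C$ for every extension $C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The image of $\{(x,y):f(x)=y\bmod\G_a^+\}\subseteq G\times\G_a$ is an open subset of $[\G_a]$ contained in the closed unit disc. It misses the Gauss point, which is not an interior point of this disc. This proves part~1.

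For part~2, we may assume that $C=K$ is maximal. A non-constant function can be normalised to vanish at the identity and to have supremum norm $1$. Its image in $[\G_a]$ is connected, contains $0$ and leaves the open unit disc. So it contains the Gauss point, contrary to part~1.
\end{proof}

\begin{Lemma}\label{l:comm}
Let $G'$ also be as in Theorem~\ref{t:unif}. Every morphism $\varphi:G\to G'$ preserving the identity is a homomorphism. In particular, $G$ is commutative.
\end{Lemma}
\begin{proof}
This is the classical rigidity argument. Put $f(x,y)=\varphi(xy)\varphi(y)^{-1}\varphi(x)^{-1}$, so that $f(x,1)=f(1,y)=1$. Let $Z\subseteq[G]$ be the set of $y$ for which $f(-,y)$ is identically $1$. Its complement is the image of the open set $\{f\neq1\}$, so $Z$ is closed.

Let $W'\subseteq[G']$ be defined like $W$. By Lemma~\ref{l:const}.2, $Z$ is also the set of $y$ for which $f(-,y)$ takes values in $W'$. So it is open, by compactness. As $1\in Z$, we get $Z=[G]$. For the last claim, take $\varphi$ to be the inversion.
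\end{proof}

\begin{Lemma}
The group $G$ is divisible.
\end{Lemma}
\begin{proof}
We may assume that $K$ is maximal. Let $\ell$ be a prime and let $Q=G/\ell G$. The skeleton of $Q$ is connected and killed by $\ell$, hence trivial. So $Q$ is irreducible.

If $Q\neq0$, Proposition~\ref{p:red} gives a non-zero algebraic group $H_F$ killed by $\ell$. It is unipotent, so it has a quotient $\G_a$. By Lemma~\ref{l:sheaf}, we obtain a morphism $G\to\G_a/\G_a^+$ which contradicts Lemma~\ref{l:const}.1.
\end{proof}

It follows that $X:=\wtt G$ is a connected uniquely divisible proper group which surjects onto $G$. It is universally open, since $|X\times S|=\varprojlim|G\times S|$ with surjective transition maps. Hence so are its quotients.

\subsection{The universal cover}
\begin{Lemma}\label{l:aff}
Let $N$ be a connected uniquely $p$-divisible proper group whose global functions separate the points of $N(\Omega)$. Then $N$ is irreducible, and $\Hom(N,B)=0$ for every abeloid $B$ of good reduction.
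\end{Lemma}
\begin{proof}
We may assume that $K$ is maximal. Give $R=\O(N)$ the supremum norm. Completed tensor products over $K$ preserve kernels and isometric embeddings. Using a presentation of $N$ by affinoid perfectoid spaces, we therefore get isometries $\O(N\times N)=R\hot R$ and $\O(N_C)=R\hot C$.

By the existence of orthonormal bases, $\ol R=R^\circ/R^{\circ\circ}$ is then a reduced Hopf algebra over $k$. It has no non-trivial idempotents, because $N$ is connected. So it is a directed union of coordinate rings of connected linear algebraic groups. In particular it is a domain, and the norm of $R$ is multiplicative.

By compactness, there is then $e\in[N]$ with $|f(e)|=\|f\|$ for all $f\in R$. Since functions separate points, $[N_C]\to\M(R\hot C)$ is injective. It sends $e_C$ to the supremum norm, which is translation invariant. So $N$ is irreducible.

By the separation of points and Lemma~\ref{l:fix}, $\kappa(e)$ is the perfection of the fraction field of $\ol R$. Linear algebraic groups are rational, so $\ol B(\kappa(e))=\ol B(k)$. The reduction of a homomorphism $N\to B$ is therefore constant on generic points, hence zero. We conclude by Lemma~\ref{l:rig}.
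\end{proof}

\begin{Proposition}\label{p:cover}
There is an abeloid variety $A$ such that $X\cong\wtt A$.
\end{Proposition}
\begin{proof}
By Corollary~\ref{c:lim}, $X=\varprojlim_j\wt G_{u_j}$ for certain $u_j:M_j\to E_j(K)$. Write $T_j\to E_j\to B_j$ for the Raynaud extensions.

We first show that each $\lambda_j:M_{j,\R}\to V_{E_j}$ is surjective. The points $((x,v),y)$ with $x-y\in E_j^+$ have open image in $G_{u_j}\times E_j$. The projection of this image to $E_j$ is $\trop^{-1}(\operatorname{im}\lambda_j)$, and it is open because $G_{u_j}$ is universally open. Since $|E_j|\to V_{E_j}$ is a quotient map, the subspace $\operatorname{im}\lambda_j$ is open, so it is everything.

Next we bound the dimension. Let $N_j$ be the kernel of the surjection $X\to\wtt G_{u_j}$. It is uniquely divisible, hence connected. Since $\bigcap N_j=0$, the projection $X\to G$ sends $[N_j]$ into $W$ for all large $j$. As $N_j$ is uniquely divisible, all the projections of $X=\varprojlim G$ then send $N_j$ into $U$. So functions separate the points of $N_j$, and Lemma~\ref{l:aff} applies.

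In particular $N_j\subseteq X^0$. Hence $X$ and $\wtt G_{u_j}$ have the same skeleton, and $X^0/N_j=\wtt E^0_j$. For $l\geq j$, the first statement gives
\[\dim T_l\leq\operatorname{rk}M_l\leq\operatorname{rk}M_j.\]
Moreover, the surjection $X^0\to B_l$ kills $N_j$, so it factors through $\wtt E_j^0$. By Theorem~\ref{t:irr}, $\ol B_l$ is a quotient of $\ol E_j$. Thus $\dim E_l$ is bounded.

Increase $j$ so that $\dim E_j$ is maximal. Then $\ol E_l\to\ol E_j$ is a quasi-isogeny for all $l\geq j$. So a non-zero multiple of $X^0\to\wt E_l^0$ factors through $\wt E_j^0$, and therefore kills $N_j$. Since $N_j$ is divisible, it maps trivially to every $\wt E_l^0$. Hence $N_j=0$ and $X=\wtt G_{u_j}$.

It remains to see that $\lambda_j$ is injective, for then $G_{u_j}$ is an abeloid. A non-zero $v\in\ker\lambda_j$ gives a non-zero homomorphism $\ul\R\to G_{u_j}$, $s\mapsto(0,sv)$. It lifts to $X$, and so it yields a non-zero homomorphism $\ul\R\to G$. But every morphism $\ul I\to G$ from a compact interval is constant. Indeed, the preimage of a quasi-compact open of $G$ is open and compact, so it is empty or all of $I$, and such opens distinguish the points of $G$.
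\end{proof}

\subsection{The kernel is profinite}
\begin{Proposition}\label{p:prof}
The kernel $\Lambda$ of $X\to G$ is the sheaf of a profinite group.
\end{Proposition}
\begin{proof}
We have $\bigcap_nn\Lambda=0$. By compactness, every character of the skeleton of $\Lambda$ is therefore trivial on some $n\Lambda$. So this skeleton is profinite, and it suffices to show $\Lambda^0=0$. Suppose not. We may assume that $K$ is maximal. We construct a cohomology class of too large a degree.

The perfectoid space $G$ is qcqs. By almost acyclicity on affinoid perfectoid spaces and Mayer--Vietoris, there is $m\geq1$ such that
\begin{equation}\label{eq:cd}
H^m(G_1,\O^+/b)\text{ is almost zero}
\end{equation}
for all $0\neq b\in\m$ and all finite \'etale covers $G_1\to G$.

Write $A=E/M$. By compactness, the projection $X\to A$ sends some $n\Lambda$ into $E^+\subseteq A$. Composing with multiplication by $n$ gives a homomorphism
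\[\rho=(\rho_1,\dots,\rho_d):\Lambda\to E^+\]
with profinite kernel. So $r=\max_i\sup_{\Lambda^0}|\rho_i|$ satisfies $0<r<1$. Say that the maximum is attained by $\rho_1$. Choose $b\in\m$ with $|b|>\max(r,|p|)$. Then choose $a\in\m$ with
\[r<|a|\leq|b|,\qquad(r/|a|)^{1+p+\dots+p^{m-1}}>|b|.\]

The open subgroup $\Lambda_1=\{\max_i|\rho_i|<|a|\}$ of $\Lambda$ contains $\Lambda^0$, so it has finite index. Hence $G_1=X/\Lambda_1$ is finite \'etale over $G$. The group law of $E^+$ is additive up to terms of degree at least two, so
\[\chi=\rho_1/a:\Lambda_1\to\O^+/b\]
is a homomorphism. So are its powers $\chi^{p^i}$, since $b$ divides $p$. Pushing out the $\Lambda_1$-torsor $X\to G_1$ along them gives classes $c_i\in H^1(G_1,\O^+/b)$. We claim that $\omega=c_0\cup\dots\cup c_{m-1}$ is not almost zero, contrary to \eqref{eq:cd}.

As $\Lambda^0$ is connected, its image under $\rho_1$ contains the Gauss point of radius $r$. Choose mutually independent points $x_1,\dots,x_m\in\Lambda^0(C)$ over it. After scaling by an element of $K$ of absolute value $r^{-1}$, the $\rho_1(x_j)$ have algebraically independent residues. So the Moore determinant of these residues is non-zero, and
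\[\theta=\det\big((\rho_1(x_j)/a)^{p^i}\big)_{i,j}\quad\text{satisfies}\quad|\theta|=(r/|a|)^{1+p+\dots+p^{m-1}}>|b|.\]

Let $\Z^m$ act on $X_C$ through translation by the $x_j$, and let $Z$ be the quotient stack. It maps to $G_1$. By \cite[\S3.2]{H1}, $R\Gamma(\wtt A_C,\O^+)$ is almost isomorphic to $\O_C$. Hence
\[H^*(\Z^m,\O_C/b)\to H^*(Z,\O^+/b)\]
is an almost isomorphism. The pullback of $c_i$ to $Z$ is the image of the homomorphism $\Z^m\to\O_C/b$ with values $\chi(x_j)^{p^i}$, up to sign. So the pullback of $\omega$ is the image of $\pm\theta\in H^m(\Z^m,\O_C/b)=\O_C/b$. This is not almost zero, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unif}]
We have seen that $G$ is commutative and divisible. Propositions~\ref{p:cover} and~\ref{p:prof} give $G=\wtt A/\Lambda$ with $\Lambda$ profinite. The description of morphisms follows from Lemma~\ref{l:comm} and the functoriality of $G\mapsto\wtt G$.
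\end{proof}

\section{Open questions}
Theorem~\ref{t:unif} shows that all groups in question have the form $\wtt A/\Lambda$, but it does not say which $\Lambda$ occur.

\begin{Question}
For which profinite subgroups $\Lambda\subseteq\wtt A$ is $\wtt A/\Lambda$ a perfectoid space?
\end{Question}

For pro-finite-\'etale covers of abelian varieties in characteristic $0$, this is answered in \cite{BCH}. In general, $\Lambda$ need not be contained in a Tate module, nor be finitely generated.

Commutativity is a conclusion in Theorem~\ref{t:unif}, but a hypothesis in Theorem~\ref{t:main}. Our proof of the claim in Theorem~\ref{t:skel} depends on it.

\begin{Question}
Is every proper sheaf of groups, commutative or not, an extension of a compact Hausdorff group by an irreducible one?
\end{Question}

\begin{thebibliography}{99}
\bibitem{BCH} R.~Bellovin, H.~Cai, S.~Howe, \emph{Characterizing perfectoid covers of abelian varieties}, preprint, 2025.
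\bibitem{Ber} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math.\ Surveys Monogr.\ 33, AMS, 1990.
\bibitem{BGH} C.~Blakestad, D.~Gvirtz-Chen, B.~Heuer, D.~Shchedrina, K.~Shimizu, P.~Wear, Z.~Yao, \emph{Perfectoid covers of abelian varieties}, arXiv:1804.04455.
\bibitem{BL} S.~Bosch, W.~L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology 30 (1991).
\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem{CGK} A.~Chernikov, K.~Gannon, K.~Krupi\'nski, \emph{Definable convolution and idempotent Keisler measures III}, arXiv:2406.00912.
\bibitem{Ger} L.~Gerth, \emph{A Dieudonn\'e theory for analytic $p$-divisible groups and applications to Shimura varieties}, arXiv:2602.05764.
\bibitem{HHM} D.~Haskell, E.~Hrushovski, D.~Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Cambridge University Press, 2008.
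\bibitem{H1} B.~Heuer, \emph{Pro-\'etale uniformisation of abelian varieties}, arXiv:2105.12604.
\bibitem{H2} B.~Heuer, \emph{$G$-torsors on perfectoid spaces}, \'Epijournal G\'eom.\ Alg\'ebrique 10 (2026), arXiv:2207.07623.
\bibitem{HR} E.~Hrushovski, S.~Rideau, \emph{Valued fields, metastable groups}, arXiv:1709.08801.
\bibitem{KW} S.~Kaib, A.~Werner, \emph{Abeloid varieties over higher rank valued fields: Raynaud uniformization and N\'eron models}, arXiv:2610.01354.
\bibitem{KKN} T.~Kajiwara, K.~Kato, C.~Nakayama, \emph{Logarithmic abelian varieties}, Nagoya Math.\ J.\ 189 (2008).
\bibitem{Kie} R.~Kiehl, \emph{Die de Rham Kohomologie algebraischer Mannigfaltigkeiten \"uber einem bewerteten K\"orper}, Publ.\ Math.\ IH\'ES 33 (1967).
\bibitem{Lut} W.~L\"utkebohmert, \emph{The structure of proper rigid groups}, J.\ reine angew.\ Math.\ 468 (1995).
\bibitem{NSZ} K.-H.~Nguyen-Dang, X.~Shen, H.~Zhao, \emph{Rigid analytic 1-motives and conjugate uniformization of abeloid varieties}, arXiv:2608.25424.
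\bibitem{Per} D.~Perrin, \emph{Approximation des sch\'emas en groupes, quasi compacts sur un corps}, Bull.\ Soc.\ Math.\ France 104 (1976).
\bibitem{Poi} J.~Poineau, \emph{Les espaces de Berkovich sont ang\'eliques}, Bull.\ Soc.\ Math.\ France 141 (2013).
\bibitem{S1} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.
\bibitem{S2} P.~Scholze, \emph{Lectures on condensed mathematics} (joint work with D.~Clausen), 2019.
\end{thebibliography}
\end{document}
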